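\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\real}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\px}{\kk\langle x\rangle}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The number of squares in free skew fields]{The number of squares in Hilbert's 17th problem for free skew fields}
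\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The length of a positive noncommutative rational function is the least number of hermitian squares that add up to it. For commutative rational functions in $g$ variables, Pfister's theorem bounds the length by $2^g$. This article determines what happens in the free skew field. The first main result is a Cassels--Pfister theorem in any number of noncommuting variables: a polynomial that is a sum of $m$ hermitian squares of rational functions is a sum of $m$ hermitian squares of polynomials. More generally, the length of a rational function is the least rank in a spectrahedron read off from its minimal realization. The second main result states that the largest length of a positive polynomial of degree $2d$ in $g$ self-adjoint variables is exactly $g^d$ over $\C$ and $g^d+1$ over $\R$. Thus Pfister's bound has no free analog for $g\ge2$.
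\end{abstract}

\maketitle

\section{Introduction}

Fix $\kk\in\{\R,\C\}$, and let $\px$ be the free algebra on self-adjoint generators $x_1,\dots,x_g$. Its universal skew field of fractions $\cF$ is the free skew field, or the skew field of noncommutative (nc) rational functions \cite{Coh,CR}. An element of $\cF$ is \emph{positive} if its values at tuples of self-adjoint matrices are positive semidefinite wherever they are defined. The qualitative theory of positivity in $\cF$ is well developed. Helton \cite{Hel} and McCullough \cite{McC} proved that positive nc polynomials are sums of hermitian squares of polynomials. Positive rational functions without self-adjoint singularities were treated in \cite{KPV}, and positivity on free spectrahedra in \cite{HKM,Pas}. Finally, Vol\v{c}i\v{c} \cite{Vol21} solved Hilbert's 17th problem in the free skew field: every positive nc rational function is a sum of hermitian squares. See \cite{JKV} for a corrected extension step and for operator coefficients.

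This paper addresses the quantitative side of the problem. The \emph{length} of $r\in\cF$ is
$$\ell(r)=\min\{m\colon r=s_1^*s_1+\cdots+s_m^*s_m \text{ for some } s_1,\dots,s_m\in\cF\},$$
with $\min\emptyset=\infty$. The supremum of all finite lengths is the \emph{Pythagoras number} of $\cF$. Two classical theorems govern the commutative counterparts of these notions. By Pfister's theorem \cite{Pf67}, every nonnegative rational function in $g$ real variables is a sum of $2^g$ squares, whatever its degree. By the Cassels--Pfister theorem \cite{Cas,Pf65}, denominators do not shorten a sum of squares in one variable; see \cite{Tig} for a version over central simple algebras. The second theorem fails badly in two variables. Indeed, the ring $\R[t_1,t_2]$ has infinite Pythagoras number \cite{CDLR}, while four squares suffice in its field of fractions. Lower bounds for polynomial squares therefore do not automatically say anything about rational ones.

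The known lower bounds in the free setting concern polynomial squares. Harrison \cite{Har}, following the work of D'Angelo and Lebl on hermitian polynomials \cite{DL}, considered $f=\sum_{|w|=d}w^*w$, where $w$ runs through the words in $g$ variables and their adjoints. He showed that $q^*fq$ needs at least $(2g)^d$ polynomial squares for every nonzero polynomial $q$. This settles the case where $s_1,\dots,s_m$ have a common right denominator. However, the free algebra is not an Ore domain, and already $x_1^{-1}x_2$ is not of the form $pq^{-1}$. Whether Pfister's theorem holds in $\cF$ was thus left open. Harrison also noted that the minimal number of polynomial squares is not known in general. It has been found for a special family in \cite{GV}, and the standard upper bound for degree $2d$ in self-adjoint variables is the size $1+g+\cdots+g^d$ of a Gram matrix \cite{McC,JKM}.

\subsection{Main results and reader's guide}

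Section \ref{sec2} describes the linear pencils that vanish, as hermitian forms, on the kernel of another pencil. In Section \ref{sec3} this description is used to remove poles from a sum of squares without adding terms. The first outcome is that, in contrast with the commutative case, the Cassels--Pfister theorem holds in any number of free variables.

\begin{thmA}\label{t:a}
If an nc polynomial is a sum of $m$ hermitian squares in $\cF$, then it is a sum of $m$ hermitian squares in $\px$.
\end{thmA}

Corollary \ref{c:cp} gives a more precise statement, which allows matrix polynomials and linear weights. The same argument applies to an arbitrary $r\in\cF$ once it is presented by a \emph{realization} $r=c^*L^{-1}b$. Here $b,c\in\kk^\delta$, and $L=A_0+\sum_jA_jx_j$ is a $\delta\times\delta$ linear pencil that is invertible over $\cF$. We write $\real Y=\frac12(Y+Y^*)$.

\begin{thmA}\label{t:b}
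Let $0\neq r=r^*\in\cF$, and let $r=c^*L^{-1}b$ be a realization of minimal size. Then $\ell(r)$ is the least rank of $\real(ZA_0)$ among all constant matrices $Z$ satisfying
\begin{equation}\label{e:lmi}
Zb=c,\qquad \real(ZA_0)\succeq0,\qquad \real(ZA_j)=0\quad\text{for } j=1,\dots,g.
\end{equation}
A shortest representation can be formed from linear combinations of the entries of $L^{-1}b$.
\end{thmA}

This is proved as Theorem \ref{t:real}. In Section \ref{sec4} we determine the largest length in every degree.

\begin{thmA}\label{t:c}
Let $d\ge1$. The largest length of a positive nc polynomial of degree at most $2d$ is $g^d$ if $\kk=\C$, and $g^d+1$ if $\kk=\R$. In particular, the Pythagoras number of $\cF$ is infinite for $g\ge2$.
\end{thmA}

See Theorem \ref{t:pyth} for the proof. In Harrison's setting the exact value is $(2g)^d$ over both fields (Theorem \ref{t:xx}). Section \ref{sec5} contains examples and shows that bounding the length of a real quartic is complete for the existential theory of the reals.

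\section{Kernels of linear pencils}\label{sec2}

The goal of this section is Proposition \ref{p:finsler}, which turns an identity between rational functions into an identity between linear pencils.

\subsection{Basic notation}

The involution on $\px$ restricts to conjugation on $\kk$ and extends uniquely to $\cF$. For a matrix $M$ over $\cF$, its adjoint $M^*$ is obtained by transposing and applying the involution to each entry. We call $M$ {\bf hermitian} if $M^*=M$. A matrix is {\bf constant} if its entries lie in $\kk$. Columns in $\cF^q$ form a right vector space over $\cF$, and kernels and ranks of nonconstant matrices are taken over $\cF$.

Up to and including Subsection \ref{ss:poly} we allow skew-adjoint variables as well. That is, we only assume that $x_j^*=\pm x_j$ for each $j$.

\subsubsection{Linear matrix pencils}

A {\bf pencil} of size $p\times q$ is a matrix $M=M_0+\sum_jM_jx_j$ with $M_0,\dots,M_g\in\kk^{p\times q}$. For a subspace $T\subseteq\kk^q$ put
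$$M[T]=M_0T+\cdots+M_gT\subseteq\kk^p.$$
We need two facts about the free skew field.
\begin{enumerate}[label={\rm(F\arabic*)}]
\item Every matrix over $\cF$ equals $CL^{-1}B$ for some constant matrices $B,C$ and a square pencil $L$ that is invertible over $\cF$. See \cite[Sections 4.2 and 6.2]{Coh} or \cite{CR}.
\item If a square pencil $M$ is not invertible over $\cF$, then $\dim M[T]<\dim T$ for some subspace $T$. See \cite[Corollary 6.3.6]{Coh}.
\end{enumerate}
The following rectangular form of (F2) is due to Fortin and Reutenauer \cite{FR}. We include the short reduction.

\begin{lem}\label{l:fr}
Let $M$ be a $p\times q$ pencil and $\kappa=\dim\ker M$. Then $\dim T-\dim M[T]\ge\kappa$ for some subspace $T\subseteq\kk^q$.
\end{lem}

\begin{proof}
If $\kappa=0$ take $T=0$, and if $p=q-\kappa$ take $T=\kk^q$. Otherwise $\kappa\ge1$ and $s=p+\kappa-1\ge q$. Append $\kappa-1$ rows and then $s-q$ columns to $M$, filling them with distinct new variables. The first $q$ columns of the resulting $s\times s$ pencil $M'$ have rank at most $q-1$. By (F2) there is $T\subseteq\kk^s$ with $\dim M'[T]<\dim T$. If a vector in $T$ had a nonzero entry among the last $s-q$, then the new columns would give $M'[T]=\kk^s$, which is impossible. Hence $0\neq T\subseteq\kk^q$, and the new rows give $M'[T]=M[T]\oplus\kk^{\kappa-1}$.
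\end{proof}

\subsection{Supports}

The {\bf support} of a set $\cK\subseteq\cF^q$ is the smallest subspace $\supp\cK$ of $\kk^q$ whose $\cF$-span contains $\cK$. Equivalently, it is the annihilator of the constant rows that annihilate $\cK$. Hence $\supp(C\cK)=C\supp\cK$ for every constant matrix $C$. Moreover, $V\in\cF^{N\times n}$ satisfies $\supp(V\cF^n)=\kk^N$ if and only if its rows are linearly independent over $\kk$.

Parts (1) and (2) of the next lemma identify the support of a kernel with the smallest maximally shrunk subspace, an object familiar from the theory of noncommutative rank \cite{IQS}.

\begin{lem}\label{l:supp}
Let $M$ be a $p\times q$ pencil, $\kappa=\dim\ker M$ and $S=\supp\ker M$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item If $T\subseteq\kk^q$ is a subspace with $\dim T-\dim M[T]\ge\kappa$, then $S\subseteq T$ and equality holds.
\item $\dim S-\dim M[S]=\kappa$.
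\item If $M$ is hermitian, then $u^*Mv=0$ for all $u,v\in S$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The pencil $M$ maps the $\cF$-span of $T$ into the $\cF$-span of $M[T]$. The kernel of this restriction has dimension at least $\dim T-\dim M[T]\ge\kappa$, so it is all of $\ker M$. Both claims follow.

(2) The restriction of $M$ to $S$ is a pencil whose kernel has dimension $\kappa$. Lemma \ref{l:fr} gives $T\subseteq S$ with $\dim T-\dim M[T]\ge\kappa$. Now apply (1).

(3) Let $T=M[S]^\perp\subseteq\kk^q$. Since $M_j^*=\pm M_j$ for all $j$, we have $M[T]\subseteq S^\perp$. By (2),
$$\dim T-\dim M[T]\ge(q-\dim M[S])-(q-\dim S)=\kappa.$$
Thus $S\subseteq M[S]^\perp$ by (1), which is the claim.
\end{proof}

\subsection{State matrices}

\begin{defn}
A matrix $V\in\cF^{N\times n}$ of rank $n$ is a {\bf state matrix} if
\begin{enumerate}[label={\rm(\alph*)}]
\item its rows are linearly independent over $\kk$, and
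\item $V\cF^n=\ker K$ for some pencil $K$ of size $(N-n)\times N$.
\end{enumerate}
We then call $K$ a {\bf defining pencil} of $V$. Note that $\rk K=N-n$.
\end{defn}

\begin{exa}\label{ex:words}
Let $V_d$ be the column of all words of length at most $d$. A column $(v_w)_{|w|\le d}$ over $\cF$ lies in $V_d\cF$ if and only if $v_{x_jw}-x_jv_w=0$ for all $j$ and all $|w|<d$. There is one such equation for each nonempty word of length at most $d$. Hence $V_d$ is a state matrix, and so is $V_d\otimes I_n$.
\end{exa}

\begin{lem}\label{l:state}
\leavevmode
\begin{enumerate}[label={\rm(\arabic*)}]
\item Suppose that $V_0\in\cF^{q\times n}$ has rank $n$ and that $V_0\cF^n$ is the kernel of a pencil. If the rows of $V$ form a basis of the $\kk$-span of the rows of $V_0$, then $V$ is a state matrix.
\item Let $V\in\cF^{N\times n}$ be a state matrix. The $1\times N$ pencils $\lambda$ with $\lambda V=0$ form a $\kk$-linear space of dimension $N-n$, and every basis of this space is the set of rows of a defining pencil.
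\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $V\in\cF^{N\times n}$ has rank $n$ and $\kk$-linearly independent rows, and that $V\cF^n=\ker K_1$ for a pencil $K_1$. Then $\supp\ker K_1=\kk^N$, so $\dim K_1[\kk^N]=N-n$ by Lemma \ref{l:supp}(2). Therefore
\begin{equation}\label{e:fact}
K_1=T'K'
\end{equation}
for an injective constant matrix $T'$ and an $(N-n)\times N$ pencil $K'$. Clearly $\ker K'=V\cF^n$.

(1) Write $V_0=TV$ with $T$ constant and injective. If $\ker K_0=V_0\cF^n$, then $\ker(K_0T)=V\cF^n$. Apply \eqref{e:fact} to $K_1=K_0T$.

(2) Let $K$ be a defining pencil, and let $\lambda V=0$. Apply \eqref{e:fact} to the pencil $K_1$ obtained by appending the row $\lambda$ to $K$. It shows that the rows of $K_1$ span a space of dimension at most $N-n$. The $N-n$ rows of $K$ are linearly independent, so $\lambda$ lies in their span. Any other basis is obtained by multiplying $K$ on the left by an invertible constant matrix.
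\end{proof}

The next statement is a free counterpart of the algebraic step in the Kalman--Yakubovich--Popov lemma, cf.~\cite{Wil}.

\begin{prop}\label{p:finsler}
Let $V\in\cF^{N\times n}$ be a state matrix with defining pencil $K$, and let $G$ be a hermitian $N\times N$ pencil. Then $V^*GV=0$ if and only if
$$G=Y^*K+K^*Y$$
for some constant matrix $Y$.
\end{prop}

\begin{proof}
$(\Leftarrow)$ This follows from $KV=0$.

$(\Rightarrow)$ The range of $K^*$ is contained in $\ker V^*$. Both have dimension $N-n$, so they coincide. Since $V^*GV=0$, there is a matrix $W$ over $\cF$ with $GV+K^*W=0$. Hence the columns of $\binom{V}{W}$ lie in the kernel of the hermitian pencil
$$M=\begin{pmatrix}G&K^*\\K&0\end{pmatrix}.$$
The projection of $S=\supp\ker M$ to the first $N$ coordinates therefore contains $\supp(V\cF^n)=\kk^N$. So we can choose a constant matrix $Y$ such that the columns of $\binom{I}{-Y}$ lie in $S$. By Lemma \ref{l:supp}(3),
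\[0=\begin{pmatrix}I&-Y^*\end{pmatrix}M\begin{pmatrix}I\\-Y\end{pmatrix}=G-Y^*K-K^*Y.\qedhere\]
\end{proof}

\section{Shortest sums of squares}\label{sec3}

In this section we prove Theorems \ref{t:a} and \ref{t:b}. Both are consequences of Theorem \ref{t:descent}.

\subsection{Removing poles}

\begin{thm}\label{t:descent}
Let $V\in\cF^{N\times n}$ be a state matrix. Let $G$ and $J$ be hermitian pencils of sizes $N\times N$ and $m\times m$, respectively, with $J(0)$ positive definite. If
$$V^*GV=R^*JR$$
for some $R\in\cF^{m\times n}$, then $V^*GV=(CV)^*J(CV)$ for some $C\in\kk^{m\times N}$.
\end{thm}

\begin{proof}
Let $K$ be a defining pencil of $V$. By an \emph{extension of size $\delta\ge0$} we mean a matrix $W\in\cF^{\delta\times n}$ such that
\begin{equation}\label{e:ext}
BV+LW=0,\qquad R=C_1V+C_2W
\end{equation}
for some constant matrices $C_1,C_2$ and pencils $B,L$, where $L$ is of size $\delta\times\delta$ and invertible over $\cF$.

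Extensions exist. Indeed, choose a constant matrix $E$ that selects $n$ rows of $V$ such that $EV$ is invertible. By (F1) we can write $R(EV)^{-1}=C_2L^{-1}B_0$. Then $W=L^{-1}B_0EV$ satisfies \eqref{e:ext} with $B=-B_0E$ and $C_1=0$.

Fix an extension of least size $\delta$, and put
$$\widehat V=\begin{pmatrix}V\\W\end{pmatrix},\qquad \widehat K=\begin{pmatrix}K&0\\B&L\end{pmatrix}.$$
Since $L$ is invertible, $\ker\widehat K=\widehat V\cF^n$.

\smallskip
\emph{Step 1: $\widehat V$ is a state matrix with defining pencil $\widehat K$.}
We only need to see that the rows of $\widehat V$ are linearly independent over $\kk$. If they are not, delete rows of $W$ to get $W'$ with $\delta'<\delta$ rows such that the rows of $V'=\binom{V}{W'}$ form a basis of the $\kk$-span of the rows of $\widehat V$. By Lemma \ref{l:state}(1), $V'$ is a state matrix. The rows of $(K\ \ 0)$ are linearly independent and annihilate $V'$. By Lemma \ref{l:state}(2) they extend to a defining pencil
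$$\begin{pmatrix}K&0\\B'&L'\end{pmatrix}$$
of $V'$, where $L'$ is of size $\delta'\times\delta'$. If $L'w=0$, then $\binom{0}{w}=V'a$ for some $a\in\cF^n$. Thus $Va=0$, so $a=0$ and $w=0$. Hence $L'$ is invertible, and $W'$ is an extension of size $\delta'$. This contradicts the choice of $\delta$.

\smallskip
The hermitian pencil
$$\widehat G=\begin{pmatrix}C_1&C_2\end{pmatrix}^*J\begin{pmatrix}C_1&C_2\end{pmatrix}-\begin{pmatrix}G&0\\0&0\end{pmatrix}$$
satisfies $\widehat V^*\widehat G\widehat V=R^*JR-V^*GV=0$. By Step 1 and Proposition \ref{p:finsler},
\begin{equation}\label{e:big}
\widehat G=Y^*\widehat K+\widehat K^*Y,\qquad Y=\begin{pmatrix}Y_{11}&Y_{12}\\Y_{21}&Y_{22}\end{pmatrix},
\end{equation}
where $Y$ is constant and is partitioned like $\widehat K$. The lower right block of \eqref{e:big} reads
\begin{equation}\label{e:lyap}
C_2^*JC_2=Y_{22}^*L+L^*Y_{22}.
\end{equation}

\emph{Step 2: $Y_{22}$ is invertible.}
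Let $U,U'\subseteq\kk^\delta$ be the kernels of $Y_{22}$ and $Y_{22}^*$, respectively. They have the same dimension $\zeta$. For $u\in U$, equation \eqref{e:lyap} gives $(C_2u)^*J(C_2u)=0$. Since $J(0)$ is positive definite, $C_2u=0$. Multiplying \eqref{e:lyap} by $u$ on the right now gives $Y_{22}^*Lu=0$. Thus
$$C_2U=0,\qquad L[U]\subseteq U'.$$
Choose constant surjections $\Pi,\Pi'\colon\kk^\delta\to\kk^{\delta-\zeta}$ with kernels $U$ and $U'$, respectively. Then $C_2=C_2'\Pi$ and $\Pi'L=L'\Pi$ for a constant matrix $C_2'$ and a square pencil $L'$. Since $\Pi'L$ is surjective over $\cF$, the pencil $L'$ is invertible. From \eqref{e:ext} we get
$$(\Pi'B)V+L'(\Pi W)=0,\qquad R=C_1V+C_2'(\Pi W).$$
So $\Pi W$ is an extension of size $\delta-\zeta$, and therefore $\zeta=0$.

\smallskip
\emph{Step 3: eliminating $W$.}
Put
$$\Xi=-Y_{22}^{-1}Y_{21},\qquad T=\begin{pmatrix}I\\\Xi\end{pmatrix},\qquad C=C_1+C_2\Xi,\qquad Y'=Y_{11}+Y_{12}\Xi.$$
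Then
$$YT=\begin{pmatrix}Y'\\0\end{pmatrix},\qquad \widehat KT=\begin{pmatrix}K\\B+L\Xi\end{pmatrix}.$$
Multiplying \eqref{e:big} by $T^*$ on the left and by $T$ on the right yields
$$C^*JC-G=(Y')^*K+K^*Y'.$$
Since $KV=0$, we conclude that $V^*C^*JCV=V^*GV$.
\end{proof}

\begin{rem}
For $J=I$ the proof shows how the two representations are related. Let $\Lambda=Y_{22}^*L$. Multiply \eqref{e:big} by $(0\ \ I)$ on the left and by $TV$ on the right. Together with \eqref{e:ext} this gives $C_2^*CV=-\Lambda(W-\Xi V)$, and hence
$$R=\left(I-C_2\Lambda^{-1}C_2^*\right)CV.$$
By \eqref{e:lyap} we have $\Lambda+\Lambda^*=C_2^*C_2$, so the first factor is a unitary matrix over $\cF$. Thus the superfluous poles of $R$ are split off by one unitary factor. This replaces the sequence of reflections in the argument of Cassels \cite{Cas}.
\end{rem}

\subsection{Polynomials}\label{ss:poly}

Theorem \ref{t:a} is the case $n=1$, $J=I$ of the following statement.

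\begin{cor}\label{c:cp}
Let $F$ be a hermitian $n\times n$ matrix over $\px$ of degree at most $2d+1$. Let $J$ be a hermitian $m\times m$ pencil with $J(0)$ positive definite. If $F=R^*JR$ for some $R\in\cF^{m\times n}$, then $F=P^*JP$ for some $P\in\px^{m\times n}$ of degree at most $d$.
\end{cor}

\begin{proof}
Let $V=V_d\otimes I_n$ be the state matrix of Example \ref{ex:words}. Every word of length at most $2d+1$ equals $\pm v^*yw$ for some $y\in\{1,x_1,\dots,x_g\}$ and some words $v,w$ of length at most $d$. Hence $F=V^*G_0V$ for a pencil $G_0$. As $F$ is hermitian, $F=V^*(\real G_0)V$. Now apply Theorem \ref{t:descent} and take $P=CV$.
\end{proof}

\begin{rem}
Let $\Lambda$ be a hermitian pencil with $\Lambda(0)=I$. The Positivstellens\"atze of \cite{HKM,Pas,Vol21} certify positivity on the free spectrahedron of $\Lambda$ by expressions $\sum_is_i^*s_i+\sum_kt_k^*\Lambda t_k$. Corollary \ref{c:cp} with $J=I\oplus\Lambda\oplus\cdots\oplus\Lambda$ shows that, for a polynomial, denominators shorten neither of the two sums.
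\end{rem}

\subsection{Rational functions}

From now on the variables are self-adjoint unless stated otherwise.

\begin{thm}\label{t:real}
Let $0\neq r=r^*\in\cF$, and let $r=c^*L^{-1}b$ be a realization of size $\delta$ with $L=A_0+\sum_jA_jx_j$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item If $\ell(r)<\infty$, then $r$ is a sum of $\ell(r)$ hermitian squares of $\kk$-linear combinations of the entries of $L^{-1}b$. In particular, $\ell(r)\le\delta$.
\item If $\delta$ is minimal, then
$$\ell(r)=\min\{\rk\real(ZA_0)\colon Z\in\kk^{\delta\times\delta}\text{ satisfies }\eqref{e:lmi}\}.$$
\end{enumerate}
\end{thm}

\begin{proof}
Let $s=L^{-1}b$. Since $b\neq0$, there are $e\in\kk^\delta$ with $e^*b=1$ and a constant $(\delta-1)\times\delta$ matrix $\Pi$ with kernel $\kk b$. Then $\ker(\Pi L)=s\cF$. By Lemma \ref{l:state}(1), a basis of the $\kk$-span of the entries of $s$ forms a state matrix $V\in\cF^{N\times1}$, where $N\le\delta$. Write $s=TV$ with $T$ constant. The hermitian pencil $G=\real(ce^*L)$ satisfies
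$$s^*Gs=\real(s^*ce^*b)=\real(r^*)=r.$$

(1) We have $r=V^*(T^*GT)V$. By Theorem \ref{t:descent} with $J=I$, the function $r$ is a sum of $m$ hermitian squares if and only if $r=V^*C^*CV$ for some $C\in\kk^{m\times N}$. Consequently
\begin{equation}\label{e:gram}
\ell(r)=\min\{\rk\Gamma\colon \Gamma\in\kk^{N\times N},\ \Gamma\succeq0,\ V^*\Gamma V=r\},
\end{equation}
and (1) follows.

(2) Let $K$ be a defining pencil of $V$, and append to it the row $e^*LT$. Since $e^*LTV=1$, the resulting $N\times N$ pencil is invertible and maps $V$ to the last standard basis vector. As $r=c^*TV$, this gives a realization of $r$ of size $N$. Minimality forces $N=\delta$, so we may take $V=s$ and $K=\Pi L$.

Let $\Gamma$ be constant and hermitian. By Proposition \ref{p:finsler}, we have $s^*\Gamma s=r$ if and only if
$$\Gamma=G+Y^*\Pi L+L^*\Pi^*Y=\real\big((ce^*+2Y^*\Pi)L\big)$$
for some constant $Y$. The matrices $ce^*+2Y^*\Pi$ are precisely the matrices $Z$ with $Zb=c$. Finally, $\real(ZL)$ is constant if and only if $\real(ZA_j)=0$ for all $j\ge1$. Now use \eqref{e:gram}.
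\end{proof}

A function in $\cF$ is called regular if it is defined at all tuples of self-adjoint matrices. By \cite[Theorem 4.5]{KPV}, a positive regular function is a sum of hermitian squares of regular functions. It turns out that regularity costs no additional terms.

\begin{cor}
A positive regular function $r\in\cF$ is a sum of $\ell(r)$ hermitian squares of regular functions.
\end{cor}

\begin{proof}
Assume that $r\neq0$, and choose a realization $r=c^*L^{-1}b$ of least size among those with $L(0)=I$. By \cite[Theorem 3.1]{KVV} (see also \cite{Vol17}), $L(X)$ is invertible for every $X$ in the domain of $r$, and thus for every self-adjoint tuple $X$. By \cite[Proposition 3.3]{KPV}, the inverse of such a pencil has regular entries. Since $\ell(r)<\infty$ by the result quoted above, Theorem \ref{t:real}(1) applies.
\end{proof}

\section{Pythagoras numbers}\label{sec4}

In this section we prove Theorem \ref{t:c}. The upper bound comes from factorization in a single variable. For the lower bound, Corollary \ref{c:cp} lets us compare coefficients of polynomials.

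\subsection{Two lemmas}

The first lemma collects known results on univariate matrix polynomials. Part (1) goes back to Yakubovich \cite{Yak} and Youla \cite{You}.

\begin{lem}\label{l:one}
Let $P$ be a matrix over $\kk[t]$ with $n$ columns. Then $P^*P=Q^*Q$ for a matrix $Q$ over $\kk[t]$ with
\begin{enumerate}[label={\rm(\arabic*)}]
\item $n$ rows, if $\kk=\C$ and $t^*=t$, or if $\kk=\R$ and $t^*=-t$;
\item $n+1$ rows, if $\kk=\R$ and $t^*=t$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $q^*q\neq0$ for every nonzero column $q$ over $\kk(t)$. Hence the column space of $P$ over $\kk(t)$ has an orthogonal basis $q_1,\dots,q_\rho$ consisting of polynomial columns, where $\rho\le n$. Writing $P=\sum_iq_ia_i$ with rational rows $a_i$, we get
$$P^*P=\sum_ia_i^*(q_i^*q_i)a_i.$$
In the first case the polynomial $q_i^*q_i$ is nonnegative on $\R$. In the second case it is real, even, and nonnegative on the imaginary axis. In both cases, pairing its roots gives $q_i^*q_i=h_i^*h_i$ with $h_i\in\kk[t]$. Thus $P^*P=R^*R$ for some $R\in\kk(t)^{n\times n}$, and Corollary \ref{c:cp} with $g=1$ yields $Q$.

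(2) By \cite{BPSV} (see also \cite{HS}), every symmetric $n\times n$ matrix over $\R[t]$ that is positive semidefinite on $\R$ equals $Q^*Q$ for some $Q\in\R[t]^{(n+1)\times n}$.
\end{proof}

The second lemma is the usual observation that extreme terms of a sum of hermitian squares cannot cancel, cf.~\cite{Hel,Har}.

\begin{lem}\label{l:ext}
Let $0\neq P=\sum_wP_ww\in\px^m$ with $P_w\in\kk^m$. Let $e$ be either the largest or the smallest length of a word $w$ with $P_w\neq0$. If $|v|=|w|=e$, then the coefficient of $v^*w$ in $P^*P$ is $P_v^*P_w$. In particular, $2e$ is the largest, respectively the smallest, degree of a term of $P^*P$.
\end{lem}

\begin{proof}
Suppose that $v^*w=v_1^*w_1$, where $v_1$ and $w_1$ both have length at most $e$, or both have length at least $e$. Then $v_1=v$ and $w_1=w$.
\end{proof}

\subsection{The largest length in a given degree}

\begin{thm}\label{t:pyth}
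Let $d\ge1$. Every positive $f\in\px$ of degree at most $2d$ is a sum of $g^d$ hermitian squares of polynomials if $\kk=\C$, and of $g^d+1$ if $\kk=\R$. On the other hand,
$$\ell\Big(\sum_{|w|=d}w^*w\Big)=g^d\quad\text{over }\C,\qquad
\ell\Big(x_1^{2d-2}+\sum_{|w|=d}w^*w\Big)=g^d+1\quad\text{over }\R.$$
\end{thm}

\begin{proof}
By \cite{Hel,McC} we have $f=P^*P$ for a polynomial column $P$, and $\deg P\le d$ by Lemma \ref{l:ext}. Let $U$ be the column of all words of length at most $d$ that do not begin with $x_1$, including the empty word. The number of its entries is
$$1+(g-1)(1+g+\cdots+g^{d-1})=g^d.$$
Every word of length at most $d$ is a power of $x_1$ followed by an entry of $U$. Hence $P=P_0(x_1)U$ for a matrix $P_0$ over $\kk[t]$ with $g^d$ columns. Let $Q$ be obtained from $P_0$ by Lemma \ref{l:one}. Then
$$f=\big(Q(x_1)U\big)^*\big(Q(x_1)U\big),$$
which proves the upper bounds.

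Now let $f$ be one of the two displayed polynomials, and let $m=\ell(f)$. By Corollary \ref{c:cp} we have $f=P^*P$ with $P=\sum_wP_ww\in\px^m$. By Lemma \ref{l:ext}, the vectors $P_w\in\kk^m$ with $|w|=d$ are orthonormal. Hence $m\ge g^d$, which settles the complex case.

In the real case put $u=x_1^{d-1}$. Lemma \ref{l:ext} shows that $P_u$ is a unit vector, and that $P_v=0$ for all other words $v$ of length less than $d$. Since $f$ has no terms of degree $2d-1$,
\begin{equation}\label{e:odd}
\sum_{|w|=d}(P_w^*P_u)\,(w^*u+u^*w)=0.
\end{equation}
Suppose that $w^*u=u^*w'$ with $|w|=|w'|=d$. This word of length $2d-1$ begins and ends with $u$, so it equals $ux_ju$ for some $j$, and $w=w'=x_ju$. Therefore the nonzero polynomials $w^*u+u^*w$ in \eqref{e:odd} have no words in common. It follows that $P_u$ is orthogonal to all $P_w$ with $|w|=d$, and so $m\ge g^d+1$.
\end{proof}

\begin{cor}
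If $g\ge2$, then every positive integer is the length of an nc polynomial. In particular, the Pythagoras number of $\cF$ is infinite.
\end{cor}

\begin{proof}
Let $w_1,\dots,w_m$ be distinct words of equal length. By Corollary \ref{c:cp} and Lemma \ref{l:ext}, we have $\ell(\sum_iw_i^*w_i)=m$.
\end{proof}

\begin{rem}
Over $\C$ the largest length is also the generic one. Let $f$ be positive of degree $2d$, and suppose that the $g^d\times g^d$ matrix of the coefficients of $v^*w$ in $f$, with $|v|=|w|=d$, is nonsingular. Then the proof of Theorem \ref{t:pyth} shows that $\ell(f)=g^d$.
\end{rem}

\subsection{Functions in \texorpdfstring{$x$}{x} and \texorpdfstring{$x^*$}{x*}}

We now turn to the setting of \cite{Har}. Consider the free $*$-algebra $\kk\langle x,x^*\rangle$ on $2g$ free generators $x_1,\dots,x_g,x_1^*,\dots,x_g^*$, together with its free skew field. Here the two ground fields give the same answer.

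\begin{thm}\label{t:xx}
An element of $\kk\langle x,x^*\rangle$ that is a sum of $m$ hermitian squares in the free skew field is a sum of $m$ hermitian squares of polynomials. The largest length of a sum of hermitian squares of degree at most $2d$ is $(2g)^d$.
\end{thm}

\begin{proof}
The self-adjoint elements $y_j=x_j+x_j^*$ and the skew-adjoint elements $z_j=x_j-x_j^*$ freely generate $\kk\langle x,x^*\rangle$, and this change of variables preserves degrees. So the first claim follows from Corollary \ref{c:cp}.

For the upper bound, repeat the first part of the proof of Theorem \ref{t:pyth} with these $2g$ generators. The role of $x_1$ is played by $y_1$ if $\kk=\C$, and by $z_1$ if $\kk=\R$. In both cases Lemma \ref{l:one}(1) applies and gives $(2g)^d$ squares.

For the lower bound, note that Lemma \ref{l:ext} holds verbatim for words in $x$ and $x^*$. By the first claim, the sum of $w^*w$ over all such words of length $d$ has length $(2g)^d$.
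\end{proof}

\section{Examples and algorithms}\label{sec5}

In this section we discuss the computation of the length and illustrate the preceding results.

\subsection{Computing the length}

Given a minimal realization of $r$, deciding whether $\ell(r)<\infty$ amounts to the semidefinite feasibility problem \eqref{e:lmi}. By Theorem \ref{t:real}, the condition $\ell(r)\le m$ only adds a rank constraint. Thus the length can be computed by real quantifier elimination whenever the coefficients of the realization are algebraic numbers. The next result shows that the rank constraint is a genuine obstacle. As usual, $\exists\R$ denotes the complexity class of the existential theory of the reals, which contains NP.

\begin{thm}\label{t:etr}
Let $\kk=\R$, and let the number of variables be part of the input. Deciding whether $\ell(f)\le m$, for an integer $m$ and a quartic nc polynomial $f$ with integer coefficients, is $\exists\R$-complete. Hardness persists when $f$ is given as a sum of hermitian squares.
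\end{thm}

\begin{proof}
By Corollary \ref{c:cp}, we have $\ell(f)\le m$ if and only if $f=P^*P$ for some $P\in\R\langle x\rangle^m$ of degree at most $2$. By Theorem \ref{t:pyth} we may assume that $m\le g^2+1$. This is a system of quadratic equations of polynomial size, so the problem lies in $\exists\R$.

By \cite{Sch}, it is $\exists\R$-complete to decide whether the vertices of a graph can be mapped to the plane so that adjacent vertices are at distance one. Orient the $p$ edges of the graph, and let $(t_{2k-1},t_{2k})$ stand for the vector along the $k$-th edge. Such vectors come from positions of the vertices if and only if their signed sum along each cycle in a cycle basis is zero. It is therefore $\exists\R$-hard to decide whether a system
\begin{equation}\label{e:link}
t_{2k-1}^2+t_{2k}^2=1\quad(1\le k\le p),\qquad \sum_{j=1}^{2p}a_{ij}t_j=0\quad(1\le i\le q)
\end{equation}
with integers $a_{ij}$ has a real solution.

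Introduce self-adjoint variables $u_0,\dots,u_p$, $v_1,\dots,v_q$ and $y_1,\dots,y_{2p}$. Write $k(j)=\lceil j/2\rceil$ and $\lambda_j=\sum_ia_{ij}v_i$, and let
$$f=\sum_{j=1}^{2p}\Big((y_ju_0)^*(y_ju_0)+(y_ju_{k(j)}+\lambda_j)^*(y_ju_{k(j)}+\lambda_j)\Big)+\sum_{k=1}^p(u_k^2+u_0^2).$$
We claim that $\ell(f)\le4p$ if and only if \eqref{e:link} is solvable.

Suppose that $f=P^*P$ for a polynomial column $P$ with $4p$ entries. By Lemma \ref{l:ext}, $P$ has no constant term, the coefficient vectors of the $4p$ words $y_ju_0$ and $y_ju_{k(j)}$ are orthonormal, and no other word of length at least $2$ occurs in $P$. After multiplying $P$ by an orthogonal matrix, we can thus assume that its entries are
$$y_ju_0+\alpha_j,\qquad y_ju_{k(j)}+\lambda_j+\beta_j\qquad(1\le j\le2p)$$
for some linear forms $\alpha_j,\beta_j$.

For any $P$ of this shape, $P^*P-f$ only has terms of degrees $2$ and $3$. Its cubic part is
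$$\sum_j\big(u_0y_j\alpha_j+\alpha_jy_ju_0+u_{k(j)}y_j\beta_j+\beta_jy_ju_{k(j)}\big).$$
The $j$-th summand consists of words with middle letter $y_j$, so the sum vanishes only if every summand does. Letting the variables commute, we see that this forces
$$\alpha_j=t_ju_{k(j)},\qquad \beta_j=-t_ju_0$$
for some $t_j\in\R$. Conversely, these choices annihilate the cubic part, and they give
$$P^*P-f=\sum_k(t_{2k-1}^2+t_{2k}^2-1)(u_k^2+u_0^2)-\sum_i\Big(\sum_ja_{ij}t_j\Big)(u_0v_i+v_iu_0).$$
This vanishes if and only if \eqref{e:link} holds. The claim now follows from Corollary \ref{c:cp}.
\end{proof}

\subsection{Examples}

\begin{exa}
The bound $\ell(r)\le\delta$ in Theorem \ref{t:real} is attained for every $g$. Let $\kk=\R$, $f=1+x_1^2+\cdots+x_g^2$ and $r=f^{-1}$. Since $r=r^*fr$ and $f=f^*rf$, Theorem \ref{t:pyth} gives $\ell(r)=\ell(f)=g+1$. On the other hand, $r$ is the upper left entry of the inverse of the $(g+1)\times(g+1)$ pencil
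$$\begin{pmatrix}1&x_1&\cdots&x_g\\-x_1&1&&\\\vdots&&\ddots&\\-x_g&&&1\end{pmatrix}.$$
\end{exa}

\begin{exa}
The term $x_1^{2d-2}$ in Theorem \ref{t:pyth} cannot always be replaced with $1$. For $g=d=2$ and $\gamma=1/\sqrt2$ we have
$$1+\sum_{|w|=2}w^*w=x_1^4+x_2^4+(x_1x_2+\gamma)^*(x_1x_2+\gamma)+(x_2x_1-\gamma)^*(x_2x_1-\gamma).$$
So this polynomial has length $4$ over $\R$, whereas $x_1^2+\sum_{|w|=2}w^*w$ has length $5$.
\end{exa}

\begin{exa}
Garcia and Vol\v{c}i\v{c} \cite{GV} showed that the nc complete homogeneous symmetric polynomial of degree $2d$ in $g$ variables is a sum of $\binom{g-1+d}{d}$ hermitian squares in $\R\langle x\rangle$, and of no fewer. By Theorem \ref{t:a}, this number remains minimal in the free skew field.
\end{exa}

\begin{exa}
The weight $J$ in Corollary \ref{c:cp} has to be linear. For $\kk=\C$ and $J=1+x_1^2$ we have $1=R^*JR$ with $R=(x_1+i)^{-1}$. However, $P^*JP$ has degree at least $2$ for every nonzero polynomial $P$.
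\end{exa}

\end{document}
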